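\documentclass[10pt,reqno]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\sL}{\mathcal L}
\newcommand{\sA}{\mathcal A}
\newcommand{\D}{\mathscr D}
\newcommand{\sC}{\mathscr C}
\newcommand{\M}{\mathscr M}
\newcommand{\bD}{\mathbf D}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\jo}{\langle\omega\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

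\title[A short proof of high-order rates for L\'evy type operators]
{A short proof of high-order convergence rates in periodic homogenization of symmetric L\'evy type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the high-order convergence rates obtained by Chen, Chen, Kumagai and Wang for periodic symmetric L\'evy-type operators in the $\alpha$-stable, critical and diffusive regimes. When the right-hand side is a plane wave, their expansion is a partial sum of the Neumann series of one bounded operator on $C(\T^d)$. A single bound for the norm of this operator therefore gives every order. The proof uses no weighted spaces and no heat kernel estimates. It also gives the same rates in the uniform norm, for a larger class of data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and background}
The subject of this paper is the non-local operator
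\[
\sL f(x)=\pv\int_{\R^d}\big(f(x+z)-f(x)\big)\,\nu_x(dz),\qquad \nu_x(dz):=K(x,x+z)j(z)\,dz,\quad f\in C_b^2(\R^d).
\]
The coefficient $K\in C^1(\T^d\times\T^d)$, where $\T^d=(\R/\Z)^d$, is symmetric and strictly positive. The function $j\ge0$ is even, and $0<\int(1\wedge|z|^2)j(z)\,dz<\infty$. Functions on $\T^d$ are identified with periodic functions on $\R^d$, and all operators act on complex-valued functions by linearity.

As in \cite{CCKW}, we are given a Feller process $X$ such that
\begin{equation}\label{e:mart}
f(X_t)-\int_0^t g(X_s)\,ds\quad\text{is a martingale under every }\Pp_x
\end{equation}
whenever $f\in C_b^2(\R^d)$ and $g=\sL f$. For bounded continuous $f$ and $g$, we write $f\in\D(\sL)$ and $\sL f=g$ if \eqref{e:mart} holds. Let $\e\in(0,1)$, and let $\varphi=\varphi(\e)>0$ tend to infinity as $\e\to0$. The process $X^\e_t=\e X_{\varphi t}$ has a generator $\sL_\e$ in the same sense, and $\sL_\e[f(\cdot/\e)]=\varphi\,(\sL f)(\cdot/\e)$. Fix $\lambda>0$ and put
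\[
u_\e(x)=G_\lambda^\e h(x):=\Ee\Big[\int_0^\infty e^{-\lambda t}h(X^\e_t)\,dt\,\Big|\,X_0^\e=x\Big].
\]
Taking expectations in \eqref{e:mart} gives $f=G^\e_\lambda(\lambda-\sL_\e)f$ for $f\in\D(\sL_\e)$.

\begin{assumption}\label{a:1}
We are in one of the following regimes.
\begin{itemize}
\item[(i)] (Subcritical $\alpha$-stable regime) For some $\alpha\in(0,2)$ and all $z\ne0$,
\[
j_\e(z):=\varphi\e^{-d}j(z/\e)\longrightarrow q_\alpha(z):=|z|^{-d-\alpha}\quad\text{as }\e\to0.
\]
\item[(ii)] (Critical regime) As $\e\to0$, $\e^2\varphi\to0$ and $\e^2\varphi\int_{|z|\le1/\e}(z\otimes z)j(z)\,dz$ converges to a matrix $A$. Moreover, there are a function $a_0\ge0$ and a constant $C$ such that $|j(z)-j(z')|\le Ca_0(z)|z-z'|$ whenever $|z|,|z'|\ge4$ and $|z-z'|\le1$.
\item[(iii)] (Supercritical diffusive regime) $\int|z|^2j(z)\,dz<\infty$ and $\varphi=\e^{-2}$.
\end{itemize}
\end{assumption}

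The further conditions imposed in \cite{CCKW} in regimes (ii) and (iii) will not be needed. Write $Pf=\int_{\T^d}f(y)\,dy$ and $\|g\|_{C^1}=\|g\|_\infty+\|\nabla g\|_\infty$. The second hypothesis is \cite[Assumption 1.2]{CCKW}.

\begin{assumption}\label{a:2}
If $f\in C(\T^d)$ and $Pf=0$, then exactly one $g\in C^1(\T^d)\cap\D(\sL)$ satisfies $\sL g=f$ and $Pg=0$. It obeys $\|g\|_{C^1}\le C_0\|f\|_\infty$, with $C_0$ independent of $f$.
\end{assumption}

Hence there is a bounded linear operator $R:C(\T^d)\to C^1(\T^d)$ with
\begin{equation}\label{e:R}
-\sL Rf=f-Pf,\qquad PRf=0.
\end{equation}
Its range lies in $\sC:=\{g\in C^1(\T^d)\cap\D(\sL):\sL g\in C(\T^d)\}$.

The periodic function $k(z):=\int_{\T^d}K(y,y+z)\,dy$ is even, since $K$ is symmetric. Let $\bar K=Pk$, and set
\[
\Phi(y)=\pv\int_{|z|\le1/\e}z\,\nu_y(dz)\ \text{ in (i) and (ii)},\qquad
\Phi(y)=\pv\int_{\R^d}z\,\nu_y(dz)\ \text{ in (iii)}.
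\]
Subtracting $K(y,y)$ from $K(y,y+z)$ makes these integrals absolutely convergent and shows that $\Phi$ is continuous. As $kj$ is even, $P\Phi=0$. So the first corrector $\phi_0:=R\Phi$ solves $\sL\phi_0=-\Phi$. The limit operator $\bar\sL$ is the L\'evy generator with $\bar\sL e^{i\omega\cdot x}=-\bar m(\omega)e^{i\omega\cdot x}$, where
\begin{equation}\label{e:m}
\bar m(\omega)=\begin{cases}
\bar K\int(1-\cos\omega\cdot z)\,q_\alpha(z)\,dz&\text{in (i)},\\[2pt]
\frac12\bar K\,\omega\cdot A\omega&\text{in (ii)},\\[2pt]
\frac12\int_{\T^d}\int\big(\omega\cdot(z+\phi_0(y+z)-\phi_0(y))\big)^2\,\nu_y(dz)\,dy&\text{in (iii)}.
\end{cases}
\end{equation}
We denote its $\lambda$-resolvent by $\bar G_\lambda$.

Chen, Chen, Kumagai and Wang proved in \cite{CCKW21} that $u_\e\to\bar G_\lambda h$. In \cite[Theorems 2.2, 2.5 and 2.6]{CCKW} they constructed an expansion of $u_\e$ to every order $n$, and bounded the $L^2$-norm of its remainder $v_n^\e$ by the $n$-th power of an explicit rate. We know of no other proof of these theorems. The closest related results are due to Piatnitski, Sloushch, Suslina and Zhizhina, who used the Gelfand transform to approximate the resolvent in the $L^2$ operator norm. They reached the precisions $\e$ and $\e^2$ for integrable kernels with enough moments \cite{PSSZ1,PSSZ2}. For $j=q_\alpha$ they estimated the error of the leading term \cite{PSSZ3} and, when $1<\alpha<2$, found correctors giving the precision $\e$ \cite{PSSZ4}. See also Kim, Nowak and Weidner \cite{KNW} for recent work on convergence rates and uniform regularity for non-local equations.

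\subsection{A typical example}
The remainder $v_n^\e$ is defined in \eqref{e:v} below. For kernels with a power tail the estimate reads as follows.

\begin{example}\label{ex}
Let $j(z)=|z|^{-d-\alpha}$ for $|z|>2$, where $\alpha>0$, and let Assumption \ref{a:2} hold. Take $\varphi=\e^{-(\alpha\wedge2)}$ if $\alpha\ne2$, and $\varphi=\e^{-2}|\log\e|^{-1}$ if $\alpha=2$. If all derivatives of $h$ are square integrable, then for $n\ge1$ and $\e\le1/2$,
\[
\|v_n^\e\|_{L^2}+\|v_n^\e\|_\infty\le\big(C\tau_\alpha(\e)\big)^n\|h\|_{H^{5n+d}},
\]
where
\[
\begin{array}{c|ccccccc}
\alpha&(0,1)&1&(1,2)&2&(2,3)&3&(3,\infty)\\ \hline
\tau_\alpha(\e)&\e^\alpha&\e|\log\e|^2&\e^{2-\alpha}&|\log\e|^{-1}&\e^{\alpha-2}&\e|\log\e|&\e
\end{array}
\]
\end{example}

\subsection{Remarks and novel contributions}
For differential operators, solving the problem for plane waves and then superposing the solutions is a classical method; see Morgan and Babu\v ska \cite{MB} and, for the related Bloch wave and operator-theoretic methods, \cite{BLP,CV,BS}. Lamacz-Keymling and Yousept \cite{LY} and Lim and \v Zubrini\'c \cite{LZ} obtained estimates of every order by working at a fixed frequency. Bounds of the form $(C\e)^n$ times a Sobolev norm of the data are also known in that setting; see for instance \cite[Proposition 3.3]{DGL}. We borrow the point of view of these works. The expansion itself comes from \cite{CCKW}, as does the observation that the defect of the first corrector is bounded and has a small mean. The simplification has three sources.

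\begin{itemize}
\item[(a)] Every step in the construction of the correctors commutes with translations of the slow variable. At a fixed frequency the recursion thus becomes $f\mapsto Tf$ for one operator $T$ on $C(\T^d)$, and only $\|T\|$ has to be estimated.

\item[(b)] At a fixed frequency, $\bar G_\lambda$ is division by a number not smaller than $\lambda$, and there is no spatial decay to keep track of. This removes the weighted estimates, the heat kernel bounds and the non-degeneracy of the limit matrix that are used in \cite{CCKW}.

\item[(c)] We do not split the defect into the ten operators $\Lambda^1_\e,\dots,\Lambda^7_\e,\Theta^1_\e,\Theta^2_\e,\Theta^3_\e$ of \cite{CCKW}. We take its mean first. In regimes (i) and (ii) this leaves one scalar oscillatory integral, to which the translation argument from the Riemann--Lebesgue lemma applies.
\end{itemize}

No result of \cite{CCKW} enters the proof. The outside tools are Parseval's identity, the Fredholm alternative and, for the product rule in $\D(\sL)$, basic stochastic calculus.

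Section \ref{s:2} defines the expansion and states the results. Section \ref{s:3} contains the estimates at a fixed frequency, and Section \ref{s:4} deduces the results from them. The product rule is checked in the appendix.

\section{Main Results}\label{s:2}

Put $\jo=1+|\omega|$. We normalize the Fourier transform by $h(x)=\int e^{i\omega\cdot x}\hat h(\omega)\,d\omega$, and set $\|h\|_{H^s}=\|\jo^s\hat h\|_{L^2}$ and $H^\infty=\bigcap_sH^s(\R^d)$. Dependence on $\e$ is mostly left out of the notation.

\subsection{The expansion}
For functions $U(x,y)$ on $\R^d\times\T^d$ and $f(x)$ on $\R^d$, define
\begin{align}
\bD U(x,y)&=\pv\int\big(U(x+\e z,y+z)-U(x,y+z)\big)\,\nu_y(dz),\notag\\
\Upsilon f&=\varphi\big[\bD(f+\e\nabla f\cdot\phi_0)-\e\nabla f\cdot\Phi\big]-\bar\sL f-\lambda\e\nabla f\cdot\phi_0,\label{e:Ups}
\end{align}
where $\phi_0$ and $\Phi$ are evaluated at $y$. Let $P$ and $R$ act in $y$, and let $\bar G_\lambda$ act in $x$. Starting from $r_0(x,y)=h(x)$, set for $n\ge1$
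\begin{equation}\label{e:rec}
\psi_n=\bar G_\lambda Pr_{n-1},\qquad
\phi_n=R(r_{n-1}+\Upsilon\psi_n),\qquad
r_n=P\Upsilon\psi_n+(\bD-\lambda\varphi^{-1})\phi_n,
\end{equation}
and
\begin{equation}\label{e:v}
v_n^\e(x)=u_\e(x)-\sum_{l=1}^n\Big(\psi_l(x)+\e\nabla\psi_l(x)\cdot\phi_0(x/\e)+\varphi^{-1}\phi_l(x,x/\e)\Big).
\end{equation}
The proof will show that these functions are well defined for $h\in H^\infty$.

\begin{remark}\label{r:same}
This is the expansion of \cite[Section 2]{CCKW} with its terms collected. To see this, we use the notation of that paper. The sum $(\Lambda^1_\e+\Lambda^2_\e+\Theta^1_\e)f$ in regime (i), and the sum $(\Lambda^3_\e+\Lambda^4_\e+\Theta^2_\e)f$ in regime (ii), telescope to $\varphi[\bD f-\e\nabla f\cdot\Phi]-\bar\sL f$. Since $\varphi\bD(fg)=\varphi g\bD f+\Gamma_\e(f,g)$ for $f=f(x)$ and $g=g(y)$, the other terms of $\Upsilon^1_\e f$ and $\Upsilon^2_\e f$ make up the rest of \eqref{e:Ups}. In regime (iii), the first terms of $\Lambda^5_\e f,\Lambda^6_\e f,\Lambda^7_\e f$ add up to the first term of \eqref{e:Ups}, while their second terms and $\Theta^3_\e f$ add up to $-\bar\sL f$. Finally,
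\[
\bar u=\psi_1,\qquad F_n^\e=\Upsilon\psi_n,\qquad G_n^\e=(\bD-\lambda\varphi^{-1})\phi_n,\qquad \bar F_n^\e+G_n^\e=r_n.
\]

We read a few misprints in \cite{CCKW} in the way that the proofs there require. The integral in $\gamma_7$ carries a factor $\e^2$. In $\Lambda^4_\e f$ the function $\bar u$ is $f$, and in $\Lambda^6_\e$ the factor in front of $\Gamma_\e$ is $\e$. In regime (iii) the gradient term subtracted in $G_n^\e$ is, like $\Phi$, not truncated. The range of $\e$ in Theorem 2.2 there is $(0,1)$, as in its proof and in the other two theorems.
\end{remark}

\subsection{Convergence rates in the three regimes}
For a density $q\ge0$ let $\eta[q]=\int(1\wedge\e|z|)(1\wedge|z|)q(z)\,dz$, and put $\eta=\eta[j]$. Keeping the indices used in \cite{CCKW}, define
\begin{align*}
\gamma_1&=\int(1\wedge|z|^2)\,|j_\e-q_\alpha|\,dz,&
\gamma_4&=1+\int_{1<|z|\le1/\e}|z|\,j\,dz,\\
\gamma_5&=\varphi\int_{|z|\ge1}(1\wedge\e|z|)^2a_0\,dz,&
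\gamma_7&=\Big|\e^2\varphi\int_{|z|\le1/\e}(z\otimes z)\,j\,dz-A\Big|,\\
\gamma_8&=\e^3\varphi\int_{|z|\le1/\e}|z|^3j\,dz,&
\gamma_9&=\int|z|^2(1\wedge\e|z|)\,j\,dz,\\
\mu&=\varphi\int_{|z|>1/\e}j\,dz,&
\kappa&=\e\varphi\eta\gamma_4.
\end{align*}
In regime (i), let $\sigma$ be $\e$, $\e(1+|\log\e|)$ or $\e^{2-\alpha}$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. The rate is
\[
\tau=\rho+\eta+\varphi^{-1},\qquad\text{where}\quad
\rho=\begin{cases}
\sigma+\gamma_1+\kappa&\text{in (i)},\\
\gamma_5+\gamma_7+\gamma_8+\mu+\kappa&\text{in (ii)},\\
\e+\gamma_9&\text{in (iii)}.
\end{cases}
\]

\begin{theorem}\label{t:main}
Under Assumptions \ref{a:1} and \ref{a:2} there is a constant $C$ such that, for all $h\in H^\infty$, $n\ge1$ and $\e\in(0,1)$,
\[
\|v_n^\e\|_{L^2(\R^d)}+\|v_n^\e\|_\infty\le(C\tau)^n\,\|h\|_{H^{5n+d}}.
\]
\end{theorem}

In particular, if $\hat h$ has compact support and $\tau$ is small enough, the expansion converges to $u_\e$ as $n\to\infty$.

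We now state the theorems of \cite{CCKW}. For $\beta>0$, let $\M_\beta$ consist of the smooth functions whose derivatives of every order $\ge0$ are $O((1+|x|)^{-d-\beta})$. Write
\[
[f]_\beta=\sup\big\{(1+|x|)^{d+\beta}|f(z)|:x,z\in\R^d,\ |z|\ge(1+|x|)/2\big\},
\]
and let $\xi_0$ be $\e^\alpha$, $\e|\log\e|^2$ or $\e^{2-\alpha}$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Set
\begin{align*}
\gamma_{1,\beta}&=\gamma_1+[j_\e-q_\alpha]_\beta,&
\gamma_2&=\e\varphi\eta+\e^2\varphi\int_{1<|z|\le4\sqrt d}|z|^2j\,dz,\\
\gamma_{3,\beta}&=\e\mu+\e[j_\e]_\beta,&
\gamma_{6,\beta}&=\varphi\e^{-d}[a_0(\cdot/\e)]_\beta+\varphi\int_{|z|>1/\e}a_0\,dz,
\end{align*}
and
\begin{align*}
\xi_{1,\beta}&=(\xi_0+\gamma_{1,\beta})(1+\e\gamma_4)+(\gamma_2+\gamma_{3,\beta})\gamma_4+\e\gamma_4+\e^2\varphi\gamma_4^2,\\
\xi_{2,\beta}&=(\e\varphi)^{-1}(\gamma_2+\gamma_{3,\beta})+\e\gamma_4+\varphi^{-1},\\
\xi_{3,\beta}&=(\gamma_2+\e^{-1}\gamma_{3,\beta}+\gamma_5+\gamma_{6,\beta}+\gamma_7+\gamma_8)(1+\e\gamma_4)+\e\gamma_4+\e^2\varphi\gamma_4^2,\\
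\xi_{4,\beta}&=\e+\e^{-1}\gamma_{3,\beta}+\gamma_9.
\end{align*}

\begin{corollary}[{\cite[Theorems 2.2, 2.5 and 2.6]{CCKW}}]\label{c:main}
Let Assumptions \ref{a:1} and \ref{a:2} hold, let $\beta>0$ and let $h\in\M_\beta$. For every $n\ge1$ there is a constant $C(n)$ such that, for all $\e\in(0,1)$,
\[
\|v_n^\e\|_{L^2(\R^d)}\le C(n)\begin{cases}
(\xi_{1,\alpha\wedge\beta}+\xi_{2,\alpha\wedge\beta})^n&\text{in regime {\rm(i)}},\\
(\xi_{2,\beta}+\xi_{3,\beta})^n&\text{in regime {\rm(ii)}},\\
(\xi_{2,\beta}+\xi_{4,\beta})^n&\text{in regime {\rm(iii)}}.
\end{cases}
\]
\end{corollary}

In \cite{CCKW} it is also assumed that $\xi_{1,\beta}$, $\xi_{3,\beta}$ or $\xi_{4,\beta}$, respectively, tends to zero. We do not use this.

\section{Preliminaries}\label{s:3}

We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ with $C$ independent of $\e$, $\omega$, $n$ and the functions being acted on. Let $Q=[0,1)^d$. Fix a frequency $\omega\in\R^d$, and put
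\[
\theta=\e\omega,\qquad c(z)=1-\cos\theta\cdot z,\qquad \chi=i\theta\cdot\phi_0.
\]
Then $\bD(e^{i\omega\cdot x}g(y))=e^{i\omega\cdot x}Dg(y)$ and $\Upsilon e^{i\omega\cdot x}=e^{i\omega\cdot x}V(y)$, where
\begin{equation}\label{e:DV}
Dg(y)=\pv\int(e^{i\theta\cdot z}-1)g(y+z)\,\nu_y(dz),\qquad
V=\varphi\big[D(1+\chi)-i\theta\cdot\Phi\big]+\bar m-\lambda\chi.
\end{equation}
In this section we show that $D$ and $PV$ are small and that $V$ is bounded when $\rho$ is. We use the elementary bounds
\begin{equation}\label{e:elem}
|e^{i\theta\cdot z}-1|\le2\jo(1\wedge\e|z|),\qquad 0\le c(z)\le2\jo^2(1\wedge\e|z|)^2,\qquad 0\le\bar m\lesssim\jo^2.
\end{equation}
We also have $\eta\lesssim1$, $\e\gamma_4\lesssim1$ and $\|\Phi\|_\infty\lesssim\gamma_4$, so that
\begin{equation}\label{e:chi}
\|\theta\cdot\Phi\|_\infty+\|\chi\|_{C^1}\lesssim\jo\,\e\gamma_4\lesssim\jo.
\end{equation}

\begin{lemma}\label{l:D}
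We have $\|Dg\|_\infty\lesssim\jo^2\eta\,\|g\|_{C^1}$. The operator $D:C^1(\T^d)\to C(\T^d)$ is compact, and it is norm continuous in $\omega$.
\end{lemma}

\begin{proof}
Let $F_y(z)=g(y+z)K(y,y+z)$, so that $|F_y(z)-F_y(0)|\lesssim(1\wedge|z|)\|g\|_{C^1}$. Since $j$ is even,
\[
Dg(y)=\int\Big[(e^{i\theta\cdot z}-1)\big(F_y(z)-F_y(0)\big)-c(z)F_y(0)\Big]j(z)\,dz.
\]
By \eqref{e:elem} the bracket is $O\big(\jo^2(1\wedge\e|z|)(1\wedge|z|)\|g\|_{C^1}\big)$. This gives the bound, and the continuity in $y$ and $\omega$ follows by dominated convergence. It also shows that the integral over $\{|z|>\delta\}$ obeys the same bound and converges to $D$ in operator norm as $\delta\to0$. That truncated integral is a bounded operator on $C(\T^d)$, and the embedding $C^1(\T^d)\subset C(\T^d)$ is compact. Hence $D$ is compact.
\end{proof}

\subsection{Subcritical $\alpha$-stable and critical regimes}

\begin{lemma}\label{l:avg}
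Let $q\ge0$ and $\int(1\wedge|z|^2)q\,dz<\infty$. Suppose that $|q(z)-q(z')|\le a(z)$ whenever $|z|,|z'|\ge4$ and $|z-z'|\le1$, where $a\ge0$. Then
\[
\Big|\int c\,(k-\bar K)\,q\,dz\Big|\lesssim\jo^2\Big(\e\,\eta[q]+\int_{|z|\ge1}(1\wedge\e|z|)^2a\,dz\Big).
\]
\end{lemma}

\begin{proof}
The function $F=cq$ is integrable, and $\bar K=\int_Qk(z-w)\,dw$ for every $z$. So the integral on the left equals
\[
\int_Q\int\big(F(z)-F(z+w)\big)k(z)\,dz\,dw.
\]
Every $w\in Q$ is a sum of $d$ vectors of length at most one. It is therefore enough to bound $\|F(\cdot+w)-F\|_{L^1}$ for $|w|\le1$. The set $\{|z|\le5\}$ contributes at most $|\theta|^2\int_{|z|\le6}|z|^2q\,dz\lesssim\jo^2\e\,\eta[q]$. For $|z|>5$ and $z'=z+w$, the inequality $|\nabla c(\zeta)|\le|\theta|(1\wedge|\theta||\zeta|)$ gives
\begin{align*}
|F(z')-F(z)|&\le|c(z')-c(z)|\,q(z')+c(z)a(z)\\
&\le2\jo^2\big[\e(1\wedge\e|z'|)q(z')+(1\wedge\e|z|)^2a(z)\big].
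\end{align*}
Integrating over $|z|>5$ finishes the proof.
\end{proof}

\begin{lemma}\label{l:V1}
In regimes {\rm(i)} and {\rm(ii)},
\begin{equation}\label{e:V}
\|V\|_\infty\lesssim\jo^3(1+\rho),\qquad|PV|\lesssim\jo^3\rho.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:DV}, $V=N+\bar m+\varphi D\chi-\lambda\chi$, where
\[
N(y)=\varphi\int\big(e^{i\theta\cdot z}-1-i\theta\cdot z\,\mathbf 1_{\{|z|\le1/\e\}}\big)\,\nu_y(dz).
\]
Lemma \ref{l:D} and \eqref{e:chi} give $\|\varphi D\chi\|_\infty\lesssim\jo^3\kappa$ and $\|\chi\|_\infty\lesssim\jo$, and we have $P\chi=0$. The integrand in $N$ is $O(\jo^2(1\wedge\e|z|)^2)$, and $PN=-\varphi\int ckj\,dz$ because $kj$ is even. It remains to prove that
\begin{equation}\label{e:two}
M:=\varphi\int(1\wedge\e|z|)^2j\,dz\lesssim1+\rho,\qquad
\Big|\varphi\int ckj\,dz-\bar m\Big|\lesssim\jo^3\rho.
\end{equation}

\emph{Regime {\rm(i)}.} By a change of variables,
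\[
\gamma_1=\int(1\wedge\e|z|)^2\,|\varphi j-\e^{-\alpha}q_\alpha|\,dz,\qquad \bar m=\e^{-\alpha}\bar K\int cq_\alpha\,dz.
\]
Hence $M\lesssim1+\gamma_1$, and
\[
\varphi\int ckj\,dz-\bar m=\e^{-\alpha}\int c\,(k-\bar K)\,q_\alpha\,dz+O(\jo^2\gamma_1).
\]
Apply Lemma \ref{l:avg} with $q=q_\alpha$ and $a(z)=Cq_\alpha(z)/|z|$. Since $(1\wedge\e|z|)/|z|\le\e$, the first term on the right is $O(\jo^2\e^{1-\alpha}\eta[q_\alpha])$. Now \eqref{e:two} follows from
\[
\e^{1-\alpha}\eta[q_\alpha]\lesssim\e^{2-\alpha}\Big(1+\int_1^{1/\e}r^{-\alpha}\,dr\Big)+\e\lesssim\sigma.
\]

\emph{Regime {\rm(ii)}.} Splitting the integral at $|z|=1/\e$ gives $M\lesssim1+\gamma_7+\mu$. The same splitting and the inequality $|c(z)-\frac12(\theta\cdot z)^2|\le|\theta\cdot z|^3$ give
\[
\Big|\varphi\bar K\int cj\,dz-\bar m\Big|\lesssim\jo^3(\gamma_7+\gamma_8+\mu).
\]
By Lemma \ref{l:avg} with $q=j$ and $a=Ca_0$, replacing $\bar K$ by $k(z)$ costs $O(\jo^2(\e\varphi\eta+\gamma_5))$. As $\e\varphi\eta\le\kappa$, this proves \eqref{e:two}.
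\end{proof}

\subsection{Supercritical diffusive regime}

\begin{lemma}\label{l:V2}
The bounds \eqref{e:V} also hold in regime {\rm(iii)}.
\end{lemma}

\begin{proof}
Put $p=\omega\cdot\phi_0$, so that $\chi=i\e p$, $\sL p=-\omega\cdot\Phi$ and $\|p\|_{C^1}+\|\sL p\|_\infty\lesssim\jo$. Write $\Delta_zp=p(y+z)-p(y)$ and $E(z)=e^{i\theta\cdot z}-1-i\theta\cdot z$. Then \eqref{e:DV} becomes
\[
V(y)=\e^{-2}\int E(z)\big(1+\chi(y+z)\big)\,\nu_y(dz)-\int(\omega\cdot z)\Delta_zp\;\nu_y(dz)+p\sL p+\bar m-\lambda\chi.
\]
We have $|E(z)|\le(\theta\cdot z)^2$ and $|E(z)+\frac12(\theta\cdot z)^2|\le(\theta\cdot z)^2(1\wedge|\theta\cdot z|)$. Therefore $V=V_0+O(\jo^3(\e+\gamma_9))$, where
\[
V_0(y)=\bar m-\int\Big(\tfrac12(\omega\cdot z)^2+(\omega\cdot z)\Delta_zp\Big)\nu_y(dz)+p\sL p=O(\jo^2).
\]
By the product rule (Proposition \ref{p:prod}), $p^2\in\sC$ and
\[
V_0(y)=\bar m-\tfrac12\int(\omega\cdot z+\Delta_zp)^2\,\nu_y(dz)+\tfrac12\sL(p^2)(y).
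\]
The same proposition gives $P\sL(p^2)=0$. So $PV_0=0$ by \eqref{e:m}.
\end{proof}

\section{Proofs of main results and the example}\label{s:4}

\subsection{Plane waves}
We keep $\omega$ fixed. Put $B=D-\lambda\varphi^{-1}$ and
\[
\sA=\lambda-\varphi(\sL+D)=-\varphi(\sL+B):\ \sC\to C(\T^d).
\]
For a function $g$ on $\T^d$ write $g^\omega(x)=e^{i\omega\cdot x}g(x/\e)$. The next two lemmas are versions of standard facts of Bloch theory.

\begin{lemma}\label{l:A}
The operator $\sA$ is bijective. For $f\in C(\T^d)$ we have $G^\e_\lambda f^\omega=(\sA^{-1}f)^\omega$ and $\|\sA^{-1}f\|_\infty\le\lambda^{-1}\|f\|_\infty$.
\end{lemma}

\begin{proof}
For $g\in\sC$, Proposition \ref{p:prod} gives $\sL(e^{i\theta\cdot y}g)=e^{i\theta\cdot y}(\sL+D)g$. After scaling this reads $(\lambda-\sL_\e)g^\omega=(\sA g)^\omega$. Hence $g^\omega=G^\e_\lambda(\sA g)^\omega$ and $\|g\|_\infty\le\lambda^{-1}\|\sA g\|_\infty$. It remains to show that $\sA$ is onto. By \eqref{e:R}, $P+R:C(\T^d)\to\sC$ is injective, and
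\[
\varphi^{-1}\sA(P+R)=I-P-B(P+R).
\]
This operator on $C(\T^d)$ is injective, and it is a compact perturbation of the identity by Lemma \ref{l:D}. By the Fredholm alternative it is onto.
\end{proof}

\begin{lemma}\label{l:sum}
Let $w$ be measurable on $\R^d\times\T^d$, with $|w(\omega,y)|\le F(\omega)$ and $\jo^dF\in L^2$. Then $W(x)=\int e^{i\omega\cdot x}w(\omega,x/\e)\,d\omega$ satisfies $\|W\|_{L^2}+\|W\|_\infty\lesssim\|\jo^dF\|_{L^2}$.
\end{lemma}

\begin{proof}
For $m\in\Z^d$ let $W_m$ be the integral over $\omega\in m+Q$. Clearly $\|W_m\|_\infty\le\|F\|_{L^2(m+Q)}$. For $y\in Q$ and $\ell\in\Z^d$,
\[
W_m(\e y+\e\ell)=\int_{m+Q}e^{i\e\omega\cdot\ell}\,e^{i\e\omega\cdot y}w(\omega,y)\,d\omega.
\]
Parseval's identity on a cube of side $2\pi/\e$ containing $m+Q$ gives
\[
\e^d\sum_{\ell}|W_m(\e y+\e\ell)|^2\le(2\pi)^d\|F\|^2_{L^2(m+Q)}.
\]
Integrating over $y\in Q$, we get $\|W_m\|_{L^2}\lesssim\|F\|_{L^2(m+Q)}$. Finally, $\sum_m\|F\|_{L^2(m+Q)}\lesssim\|\jo^dF\|_{L^2}$ by the Cauchy--Schwarz inequality.
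\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
{\bf Step 1: one frequency.} For $f\in C(\T^d)$ define
\begin{equation}\label{e:ST}
\begin{aligned}
b_f&=(\lambda+\bar m)^{-1}Pf,&\qquad g_f&=R(f+b_fV),\\
Tf&=b_f\,PV+Bg_f,&\qquad Sf&=b_f(1+\chi)+\varphi^{-1}g_f.
\end{aligned}
\end{equation}
This is one step of the recursion \eqref{e:rec}: if $r_{n-1}=e^{i\omega\cdot x}f(y)$, then $\psi_n$, $\phi_n$ and $r_n$ equal $e^{i\omega\cdot x}$ times $b_f$, $g_f$ and $Tf$, and the $n$-th summand in \eqref{e:v} is $(Sf)^\omega$.

Since $\sL\chi=-i\theta\cdot\Phi$, the definition \eqref{e:DV} says that $\sA(1+\chi)=\lambda+\bar m-V$. Together with \eqref{e:R} this gives
\[
\sA Sf=(Pf-b_fV)+(f+b_fV-Pf-b_fPV-Bg_f)=f-Tf.
\]
We sum this identity over $f=1,T1,\dots,T^{n-1}1$ and apply $\sA^{-1}$:
\begin{equation}\label{e:Neu}
\sA^{-1}1-\sum_{l=0}^{n-1}ST^l1=\sA^{-1}T^n1.
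\end{equation}

Next we bound $T$ on $C(\T^d)$. Lemma \ref{l:D} and \eqref{e:DV}--\eqref{e:chi} give the crude bound $\|V\|_\infty\lesssim\jo^3(1+\varphi)$. With \eqref{e:V} and $|b_f|\le\lambda^{-1}\|f\|_\infty$, it yields $\|g_f\|_{C^1}\lesssim\jo^3(1+\rho\wedge\varphi)\|f\|_\infty$. By \eqref{e:V} and Lemma \ref{l:D},
\begin{equation}\label{e:T}
\|T\|\lesssim\jo^3\rho+\jo^5(\eta+\varphi^{-1})(1+\rho\wedge\varphi)\lesssim\jo^5\tau.
\end{equation}
For the last inequality, note that $\eta+\varphi^{-1}\lesssim1$ if $\varphi\ge1$, and $\rho\wedge\varphi\le1$ otherwise.

\smallskip
{\bf Step 2: superposition.} Let $h\in H^\infty$, so that $\jo^s\hat h\in L^1$ for every $s$. Fix $\e$ and $n$, and let $f=T^n1$. By Lemma \ref{l:D}, the quantities $f\in C(\T^d)$, $b_f\in\mathbb C$ and $g_f\in C^1(\T^d)$ are continuous in $\omega$ and grow at most polynomially. So each operation in \eqref{e:Ups} and \eqref{e:rec} may be carried out under the integral $\int\cdot\;\hat h(\omega)\,d\omega$. For $P$ and $R$ this holds because they are bounded. For $\bD$ we apply Fubini's theorem on $\{|z|>\delta\}$ and let $\delta\to0$, using the uniform bound in the proof of Lemma \ref{l:D}. The other operations are Fourier multipliers. By induction, the recursion is well defined,
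\[
r_n(x,y)=\int e^{i\omega\cdot x}(T^n1)(y)\,\hat h(\omega)\,d\omega,
\]
and the $l$-th summand in \eqref{e:v} equals $\int(ST^{l-1}1)^\omega(x)\,\hat h(\omega)\,d\omega$. By Lemma \ref{l:A} and Fubini's theorem, $u_\e=\int(\sA^{-1}1)^\omega\,\hat h(\omega)\,d\omega$. So \eqref{e:Neu} gives the exact formula
\[
v_n^\e(x)=\int e^{i\omega\cdot x}\,(\sA^{-1}T^n1)(x/\e)\,\hat h(\omega)\,d\omega.
\]
By Lemma \ref{l:A} and \eqref{e:T}, $\|\sA^{-1}T^n1\|_\infty\le\lambda^{-1}(C\tau)^n\jo^{5n}$. The theorem now follows from Lemma \ref{l:sum}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Since $\M_\beta\subset H^\infty$, we only have to compare the rates. For every $\beta>0$ we have $\gamma_1\le\gamma_{1,\beta}$, $\e\varphi\eta\le\gamma_2$ and $\mu\le\e^{-1}\gamma_{3,\beta}$. In particular $\eta+\varphi^{-1}\le\xi_{2,\beta}$. In regime (i), $\sigma\le2(\xi_0+\e\gamma_4)$ and $\kappa\le\gamma_2\gamma_4$, so $\rho\lesssim\xi_{1,\beta}$; we use this with $\alpha\wedge\beta$ in place of $\beta$. In regime (ii), $\eta\lesssim\e\gamma_4+\mu/\varphi$ gives $\kappa\lesssim\e^2\varphi\gamma_4^2+\e\gamma_4\mu$, so $\rho\lesssim\xi_{3,\beta}$. In regime (iii), $\rho\le\xi_{4,\beta}$.
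\end{proof}

\subsection{Proof of the example}

\begin{proof}[Proof of Example \ref{ex}]
We check that $\tau\lesssim\tau_\alpha(\e)$. Both $\eta$ and $\e\gamma_4$ are $O(\e^{\alpha\wedge1})$ if $\alpha\ne1$, and $O(\e|\log\e|)$ if $\alpha=1$. For $\alpha<2$ this gives $\kappa\lesssim\tau_\alpha(\e)$, while $\gamma_1\lesssim\e^{2-\alpha}$ because $j_\e=q_\alpha$ on $\{|z|>2\e\}$. For $\alpha=2$ take $a_0(z)=|z|^{-d-3}$. Then each of $\gamma_5,\gamma_7,\gamma_8,\mu,\kappa$ is $O(\e^2\varphi)$. For $\alpha>2$,
\[
\gamma_9\lesssim\e+\e\int_2^{1/\e}r^{2-\alpha}\,dr+\e^{\alpha-2}\lesssim\tau_\alpha(\e).\qedhere
\]
\end{proof}

\section{Appendix}

The correctors are only known to be $C^1$, so $\sL$ acts on them in the sense of \eqref{e:mart}. We verify that the two usual rules used above remain valid in this sense.

\begin{proposition}\label{p:prod}
If $f,g\in C_b^1(\R^d)\cap\D(\sL)$, then $fg\in\D(\sL)$ and
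\[
\sL(fg)=f\sL g+g\sL f+\Gamma(f,g),
\]
where $\Gamma(f,g)(x)=\int(f(x+z)-f(x))(g(x+z)-g(x))\,\nu_x(dz)$. Under Assumption \ref{a:2} we also have $P\sL g=0$ for every $g\in\sC$.
\end{proposition}

\begin{proof}
On $C_b^2(\R^d)$ the operator $\sL$ has L\'evy--Khintchine form, with a bounded drift, no second-order part and jump kernel $\nu_x$. By \cite[Theorem II.2.42]{JS}, a solution $X$ of its martingale problem is a semimartingale without continuous martingale part, and its jump measure has compensator $\nu_{X_{t-}}(dz)\,dt$. Recall also that the quadratic variation $[Y]=Y^2-Y_0^2-2\int Y_-\,dY$ of a real semimartingale $Y$ is the limit in probability of the sums of squared increments along partitions with vanishing mesh, and that $[Y]=\langle Y^c\rangle+\sum(\Delta Y)^2$ \cite[Theorems I.4.47 and I.4.52]{JS}.

By bilinearity and polarization we may assume that $f=g$ is real. The process $Y=f(X)$ is a semimartingale by \eqref{e:mart}. Comparing squared increments gives $d[Y]\le\|\nabla f\|_\infty^2\sum_id[X^i]$. The measure on the right is purely atomic, so $[Y]=\sum(\Delta Y)^2$. The compensator of this sum is $\int_0^t\Gamma(f,f)(X_s)\,ds$, and $\Gamma(f,f)$ is bounded and continuous. Hence
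\[
f^2(X_t)-\int_0^t\big(2f\sL f+\Gamma(f,f)\big)(X_s)\,ds
\]
is a local martingale. It is bounded on bounded time intervals, so it is a martingale.

For the last claim, the bounded function $u=g+R\sL g$ satisfies $\sL u=P\sL g$ by \eqref{e:R}. Thus $\Ee_xu(X_t)-u(x)=t\,P\sL g$ for all $t>0$, which forces $P\sL g=0$.
\end{proof}

\end{document}
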